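# A short proof that successive cancellation decoding is robust to quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassani and Urbanke showed that the rate achieved by polar codes under a three-level successive cancellation decoder is the common limit of explicit upper and lower bounds. They also showed that $O(\log(1/\delta))$ bits per message suffice to come within $\delta$ of capacity. We prove both statements from first principles, without a scaling law or a rate-of-polarization theorem. One stability lemma gives achievability in both cases. We also show that the quantizer must treat overflow as the three-level decoder does, by giving it a separate symbol: with plain clipping, the second statement is false.

## 1. Introduction

### Previous work

The theorem proved here is Theorem 1 of Hassani and Urbanke [1]. Their paper reduces part (i), on the three-level decoder, to three lemmas:

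- a polarization lemma;
- a submartingale inequality;
- Bhattacharyya estimates that give fast polarization in the sense of Arıkan and Telatar [4].

The proofs of these lemmas, and of all of part (ii), are deferred to a long version; see also [2, Chapter 6].

I could not consult those longer proofs, so the following outline of part (ii) is from memory. A finite-length scaling estimate makes almost all good synthetic channels extremely reliable after $O(\log(1/\delta))$ levels. Exact and quantized log-likelihood ratios are then compared through the tree, to show that the quantized messages have saturated. Finally, an analysis like that of the three-level decoder handles the remaining levels. The plan of following the exact decoder for logarithmically many levels is theirs, and we keep it.

Inan and Telatar [5] later found the exact error exponent of the three-level decoder. For general quantizers they proved a weak form of polarization, which gives reliable communication if the decoder may switch to the three-level rule. Chisnevski, Tal and Shamai [6] obtained rate thresholds for the min-sum decoder, whose alphabet grows with the block length. Tal [7] simplified the proof of fast polarization. Polynomial gap-to-capacity bounds for the exact decoder are proved in [8, 9]. I know of no later proof of part (ii).

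### What is new

The contribution is the proof, which has four simplifications.

1. **One lemma gives achievability in both parts** (Lemma 1). It rests on the observation that one bad input cannot spoil eight consecutive variable levels. It replaces fast polarization, and it applies before the messages have saturated.
2. **A crude polarization estimate is then enough** (Lemma 2). For the potential $\sqrt{Z(1-Z^2)}$, the required contraction is one application of Cauchy–Schwarz. There is no numerical optimization and no second stage to amplify the estimate.
3. **The two decoders are compared in mean, on the scale of posterior probabilities** (Lemma 3). On this scale overflow is just another small rounding error, so no tail bounds are needed.
4. **One inequality**, (7) below, gives both the monotonicity of the lower bounds and the polarization of the three-level decoder.

Besides elementary inequalities, we use only the chain rule, the data processing inequality, convergence of bounded submartingales, and the maximal inequality for nonnegative supermartingales.

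As in [1], the constant $c$ in part (ii) is universal and unspecified. The value our proof gives is very large. We do not reprove the error exponent in [1], which is not part of its main theorem.

## 2. Setting and statement

Let $W$ be a binary memoryless symmetric (BMS) channel with capacity $I(W)$ bits. Log-likelihood ratios (LLRs) use natural logarithms. Put
$$x\boxplus y=2\tanh^{-1}\bigl(\tanh(x/2)\tanh(y/2)\bigr),$$
and set $\infty+(-\infty)=0$, as in [1]. Note that $t\boxplus t=\ln\cosh t\ge t-\ln 2$.

**The quantizer.** For an odd function $Q$ with finite range $\mathcal Q$, the decoder $\mathrm{SCD}_Q$ is the successive cancellation decoder with $Q$ applied to each channel LLR and to the result of each computation. We use a uniform quantizer with two overflow symbols. Let $0<\Delta\le 1/2$, let $M\ge0$ be a multiple of $\Delta$, and let $K\in[M+1,\infty]$. Define
$$
Q(x)=\begin{cases}\text{the multiple of $\Delta$ nearest to $x$ (ties away from $0$)},&|x|\le M,\\ K\operatorname{sign}(x),&|x|>M.\end{cases}\tag{1}
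$$
Then $Q$ is odd and nondecreasing, and $|\mathcal Q|=2M/\Delta+3$. The choice $M=0$, $K=\infty$ is the three-level "decoder with erasures" of [1]. The general formula printed in [1] has $K=M$. Section 6 shows that part (ii) fails for that choice. We prove it for every $K\ge M+1$, finite or not.

**The decoding tree.** We recall the recursion of [3, 1]. An index of the polar code of length $2^n$ is a word in $\{-,+\}^n$. Its letters say which levels of its tree consist of check nodes ($-$) and which of variable nodes ($+$). Each word has an associated triple $(S,Y,\Lambda)$:

- $S\in\{\pm1\}$ is the uniform bit to be decoded;
- $Y$ consists of the channel outputs and the true values of the earlier bits;
- $\Lambda$ is the message that $\mathrm{SCD}_Q$ computes from $Y$.

For the empty word, $Y$ is the output of $W$ and $\Lambda$ is its quantized LLR. To append a letter, take an independent copy $(S',Y',\Lambda')$, put $\sigma=SS'$, and form
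$$
-:\ \bigl(\sigma,\ (Y,Y'),\ Q(\Lambda\boxplus\Lambda')\bigr),\qquad
+:\ \bigl(S',\ (Y,Y',\sigma),\ Q(\sigma\Lambda+\Lambda')\bigr).
$$
Since $\sigma$ and $S'$ are independent, the chain rule gives, both for $V=Y$ and for $V=\Lambda$,
$$I(\sigma;V,V')+I(S';V,V',\sigma)=2I(S;V).\tag{2}$$

Let $X=S\Lambda$. Since $Q$ is odd,
$$X^-=Q(X\boxplus X'),\qquad X^+=Q(X+X').\tag{3}$$
By the symmetry of $W$ and induction, $X$ is independent of the transmitted bits. Its law is that of the message under the all-zero codeword.

Given the true earlier bits, an index is decoded wrongly with probability $\Pr(X<0)+\frac12\Pr(X=0)$. A block error occurs exactly when one of these events occurs at an information index, as one sees by considering the first error. So the block error probability lies between the maximum and the sum of these probabilities over the information set.

Let $C(W,Q)$ be the supremum of the rates at which information sets can be chosen with block error probability tending to $0$ as $n\to\infty$.

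We write $\Pr$ and $\mathrm E$ for the randomness of the bits and the channel, with the word fixed. We write $\mathbb P$ and $\mathbb E$ for an infinite word of independent uniform letters. A subscript $n$ refers to its first $n$ letters.

**The bounds.** For the three-level decoder, let $p,q,m$ be the probabilities that $X$ is positive, zero and negative. With $h_2$ the binary entropy function, the sequences of [1] are
$$
U_n=\mathbb E\Bigl[(p_n+m_n)\Bigl(1-h_2\Bigl(\frac{p_n}{p_n+m_n}\Bigr)\Bigr)\Bigr],\qquad
L_n=\mathbb E\bigl[p_n-4\sqrt{p_nm_n}\bigr].
$$
The expression averaged in $U_n$ is $I(S;\Lambda)$, and is read as $0$ when $p_n+m_n=0$. Both sequences are averages of $2^n$ terms, computable from $(p_0,q_0,m_0)$ by (3).

**Theorem.**

(i) *For the three-level decoder and every BMS channel $W$, the sequence $U_n$ is nonincreasing, the sequence $L_n$ is nondecreasing, and both converge to $C(W,Q)$. In particular, $L_n\le C(W,Q)\le U_n$.*

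(ii) *There is an absolute constant $c$ with the following property. For every $\delta\in(0,1/2]$ there are $M$ and $\Delta$ such that the quantizer (1), with any $K\in[M+1,\infty]$, satisfies $\log_2|\mathcal Q|\le c\log_2(1/\delta)$ and*
$$C(W,Q)\ge I(W)-\delta\quad\text{for every BMS channel }W.$$

For larger gaps, use the quantizer for $\delta=1/2$.

## 3. Good messages stay good

Define a penalty on $\mathcal Q$ by $f(K)=0$ and $f(x)=\min(1,e^{-x})$ for $x\ne K$. Put
$$\zeta=\mathrm E f(X).$$
Since $f(x)=1$ for $x\le0$, the error probability of an index is at most its $\zeta$.

**Lemma 1.** *There are absolute constants $B>0$ and $\alpha\in(0,1]$ such that, for every quantizer (1), every $W$, every $k\ge0$ and every $\varepsilon>0$,*
$$C(W,Q)\ \ge\ \mathbb P(\zeta_k\le\varepsilon)-B\,(e^{M/32}\varepsilon)^{\alpha}.$$

*Proof.* **Step 1: one level multiplies $\zeta$ by at most $6$.** Let a node of either type have inputs $x,y$ and output $z$. We claim that $f(z)\le e\max(f(x),f(y))$.

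This is clear if $\min(x,y)\le0$. If $x=y=K$, then $z=K$, because $K-\ln2>M$. Otherwise $t=\min(x,y)$ lies in $(0,M]$. Both $x+y$ and $x\boxplus y$ are then at least $t\boxplus t$, so
$$z\ge Q(t\boxplus t)\ge t-\ln2-\Delta/2\ge t-1.$$
This proves the claim, and so
$$\zeta_{n+1}\le 2e\,\zeta_n\le6\zeta_n.\tag{4}$$

**Step 2: eight consecutive plus levels square $\zeta$, up to a factor.** These levels combine $256$ independent copies of $X_n$. Call a copy *weak* if it is at most $M/64$. By Markov's inequality, each copy is weak with probability at most $e^{M/64}\zeta_n$.

The first six levels act on four groups of $64$ inputs. A group with no weak input produces $K$: positive messages are added exactly until the value $K$ appears, that value then persists, and the exact sum exceeds $M$.

Suppose at most one of the $256$ inputs is weak. Then three groups produce $K$ and the fourth produces some $x\ge-K$. Since $Q(K+x)\ge0$, the final output is
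$$Q\bigl(Q(K+K)+Q(K+x)\bigr)=K.$$
A union bound over pairs of inputs now shows that, after eight plus levels,
$$\zeta_{n+8}\le\Pr(X_{n+8}\ne K)\le\binom{256}{2}e^{M/32}\zeta_n^2.\tag{5}$$

**Step 3: a maximal inequality.** Condition on the first $k$ letters, and suppose $\zeta_k\le\varepsilon$. Put
$$A=6^8,\qquad w_j=Ae^{M/32}\zeta_{k+8j},\qquad v_j=3^{8j}w_j.$$
By (4), we always have $w_{j+1}\le Aw_j$. With probability $2^{-8}$ the next eight letters are all plus, and then $w_{j+1}\le w_j^2$ by (5), since $\binom{256}{2}\le A$.

Choose $\alpha\in(0,1]$ so small that $(1-2^{-8})(3^8A)^\alpha<1$. Then choose $\theta>0$ so small that
$$(1-2^{-8})(3^8A)^\alpha+2^{-8}(3^8\theta)^\alpha\le1.$$
As long as $v_j\le\theta$, we also have $w_j\le\theta$. Hence $v_j^\alpha$, stopped when $v_j$ first exceeds $\theta$, is a nonnegative supermartingale. By the maximal inequality, the probability that $v_j$ ever exceeds $\theta$ is at most
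$$(v_0/\theta)^\alpha\le B(e^{M/32}\varepsilon)^\alpha,\qquad\text{where } B=(A/\theta)^\alpha.$$

If $v_j$ never exceeds $\theta$, then (4) gives, for $n=k+8j+i$ with $0\le i<8$,
$$\zeta_n\le w_j\le\theta\,3^{-8j}\le\theta\,3^{k+8-n}.$$
So for each $n\ge k$, the indices with $\zeta_n\le\theta\,3^{k+8-n}$ form a fraction at least $\mathbb P(\zeta_k\le\varepsilon)-B(e^{M/32}\varepsilon)^\alpha$ of all indices. Use them as the information set. The block error probability is at most $2^n\theta\,3^{k+8-n}$, which tends to $0$. ∎

Steps 1 and 2 reduce the problem to a process that is either squared or multiplied by a constant. Such processes are familiar in polar coding, and Step 3 is a variant of the standard treatment; compare [3, 4, 6, 10].

## 4. Proof of part (i)

Here $M=0$ and $\zeta=1-p$. The recursion (3) reads
$$p^+=p(p+2q),\qquad m^+=m(m+2q),\qquad p^-=p^2+m^2,\qquad m^-=2pm.\tag{6}$$
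The sequence $U_n$ is nonincreasing, by (2) with $V=\Lambda$ and data processing, as observed in [1].

Put $r=\sqrt{pm}$ and $F=p-4r$. The AM–GM and Cauchy–Schwarz inequalities give, respectively,
$$\sqrt{(p+2q)(m+2q)}\le 2q+\tfrac12(p+m)=2-\tfrac32(p+m),$$
$$\sqrt{2(p^2+m^2)}+\tfrac12r\le\sqrt{2+\tfrac18}\,\sqrt{(p^2+m^2)+2pm}\le\tfrac32(p+m).$$
Add these and multiply by $r$ to get $r^++r^-\le2r-\frac12pm$. By (6), we also have $p^++p^-=2p-2pm+m^2$. Therefore
$$\tfrac12(F^++F^-)\ \ge\ F+\tfrac12m^2.\tag{7}$$

Thus $F_n$ is a bounded submartingale, $L_n=\mathbb EF_n$ is nondecreasing, and $\sum_n\mathbb E\,m_n^2<\infty$. It follows that, almost surely, $m_n\to0$ and $p_n=F_n+4r_n$ converges to a limit $p_\infty$.

Almost surely the word has infinitely many minus letters, and at each of them $p_{n+1}=p_n^2+m_n^2$. Hence $p_\infty=p_\infty^2$, so $(p_n,q_n,m_n)$ tends to $(1,0,0)$ or to $(0,1,0)$. Let $\gamma$ be the probability of the first limit. By bounded convergence, $L_n\to\gamma$ and $U_n\to\gamma$.

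It remains to show that $C(W,Q)=\gamma$. In Lemma 1, let $k\to\infty$ and then $\varepsilon\to0$. This gives $C(W,Q)\ge\gamma$.

Conversely, $\mathbb P(q_n\le1/2)\to\gamma$. So for fixed $R>\gamma$ and large $n$, every information set of rate at least $R$ contains an index with $q>1/2$. The block error probability then exceeds $1/4$. Hence $C(W,Q)\le\gamma$. ∎

## 5. Proof of part (ii)

The exact decoder computes the posterior mean $T=\mathrm E[S\mid Y]=\tanh(\mathrm{LLR}/2)$. Write $s,t$ for its values in the two copies being combined. Bayes' rule gives
$$
T^-=st,\qquad \Pr(\sigma\mid Y,Y')=\frac{1+\sigma st}{2},\qquad T^+=\frac{\sigma s+t}{1+\sigma st}.\tag{8}
$$

Let $J=I(S;Y)$, and let $Z=\mathrm E\sqrt{1-T^2}$ be the Bhattacharyya parameter. By (2), $\mathbb EJ_k=I(W)$. We need four standard facts [3, 11]:
$$
J\le\sqrt{1-Z^2},\qquad Z^+=Z^2,\qquad Z^-\le Z(2-Z),\qquad 1-(Z^-)^2\le(1-Z^2)^2.\tag{9}
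$$
For completeness, here are their proofs.

- Concavity of $h_2$ gives $J=1-\mathrm E\,h_2\bigl(\frac{1+T}2\bigr)\le\mathrm E|T|$. Also $(\mathrm E|T|)^2+Z^2\le\mathrm ET^2+\mathrm E(1-T^2)=1$. This proves the first.
- By (8), $\Pr(\sigma\mid Y,Y')\sqrt{1-(T^+)^2}=\frac12\sqrt{(1-s^2)(1-t^2)}$. Summing over $\sigma$ and averaging proves the second.
- Put $a=\sqrt{1-s^2}$ and $b=\sqrt{1-t^2}$. Then $Z^-=\mathrm E\,g(a,b)$, where $g(a,b)=\sqrt{a^2+b^2-a^2b^2}$ is convex in each variable on $[0,1]$. The chord bound $g(a,b)\le(1-a)b+a$ proves the third. Jensen's inequality in each variable gives $Z^-\ge g(Z,Z)$, which is the fourth.

### The exact decoder polarizes

Using a contracting potential is an idea from [2, 8, 9]. We choose one for which the contraction can be checked in a line.

**Lemma 2.** *For all $k\ge0$ and $\varepsilon>0$,*
$$\mathbb P(Z_k\le\varepsilon)\ge I(W)-e^{-k/16}/\sqrt\varepsilon.$$

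*Proof.* Let $\phi=\sqrt{Z(1-Z^2)}$ and $u=Z-Z^2\in[0,\frac14]$. By (9) and Cauchy–Schwarz,
$$
\phi^++\phi^-\le\phi\cdot\Bigl(\sqrt Z\sqrt{1+Z^2}+\sqrt{1-Z^2}\sqrt{2-Z}\Bigr)
\le\phi\sqrt{(1+u)(3-u)}\le\frac{\sqrt{55}}{4}\,\phi.
$$
Hence $\mathbb E\phi_k\le(55/64)^{k/2}\le(1-\frac18)^{k/2}\le e^{-k/16}$. By the first fact in (9),
$$J_k\le\mathbf 1\{Z_k\le\varepsilon\}+\phi_k/\sqrt\varepsilon.$$
Take expectations. ∎

### The quantized decoder follows the exact one

Put $\eta=\max(\Delta/4,\,2e^{-M})$. The function $\tanh(x/2)$ is $\frac12$-Lipschitz, and $1-\tanh(M/2)\le2e^{-M}$. So
$$|\tanh(Q(x)/2)-\tanh(x/2)|\le\eta\qquad\text{for all }x\in[-\infty,\infty].\tag{10}$$

**Lemma 3.** *For every word of length $k$, we have $\zeta_k\le Z_k+5^k\eta$.*

*Proof.* Let $\hat T=\tanh(\Lambda/2)$ and $d=\mathrm E|\hat T-T|$. By (10), $d_0\le\eta$. We show that $d^\pm\le4d+\eta$, which gives $d_k\le5^k\eta$ by induction.

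Write $\hat s,\hat t$ for the values of $\hat T$ in the two copies, and put $D=|\hat s-s|+|\hat t-t|$. Then $\mathrm ED=2d$ and $|\hat s\hat t-st|\le D$. Together with (10), this gives $d^-\le2d+\eta$.

At a variable node, let $v=\tanh((\sigma\Lambda+\Lambda')/2)$ be the value before quantization. It satisfies $|v|\le1$ and
$$v(1+\sigma\hat s\hat t)=\sigma\hat s+\hat t.$$
This also holds when opposite infinities are added, since both sides are then $0$. Consequently,
$$
(1+\sigma st)\,|v-T^+|=\bigl|v\sigma(st-\hat s\hat t)+\sigma(\hat s-s)+(\hat t-t)\bigr|\le2D.
$$
By (8), the factor $1+\sigma st$ is twice the conditional probability of $\sigma$. Summing over the two values of $\sigma$ gives $\mathrm E\bigl[\,|v-T^+|\bigm|Y,Y'\bigr]\le2D$. With (10), this yields $d^+\le4d+\eta$.

Finally, $f(x)\le 2/(1+e^x)=1-\tanh(x/2)$ and $\mathrm E[ST]=\mathrm ET^2$. Therefore
$$\zeta\le\mathrm E(1-S\hat T)\le\mathrm E(1-T^2)+d\le Z+d.\qquad∎$$

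### Choice of parameters

For an integer $k\ge1$, take
$$M=2k,\qquad\Delta=8^{-k}.$$
Then $\eta=2e^{-2k}$, so $5^k\eta\le2e^{-k/10}$. Lemmas 3 and 2 give
$$\mathbb P\bigl(\zeta_k\le3e^{-k/10}\bigr)\ge\mathbb P\bigl(Z_k\le e^{-k/10}\bigr)\ge I(W)-e^{-k/80}.$$

Apply Lemma 1 with $\varepsilon=3e^{-k/10}$. Since $e^{M/32}\varepsilon=3e^{-3k/80}$, we obtain
$$C(W,Q)\ge I(W)-e^{-k/80}-B\bigl(3e^{-3k/80}\bigr)^\alpha\ge I(W)-(1+3B)e^{-\alpha k/80}.$$
The gap is at most $\delta$ when
$$k=\Bigl\lceil\frac{80}{\alpha}\ln\frac{1+3B}{\delta}\Bigr\rceil.$$
The alphabet has $4k\,8^k+3\le2^{6k}$ symbols. For $\delta\le1/2$ we therefore have $\log_2|\mathcal Q|\le6k\le c\log_2(1/\delta)$, with $c$ absolute. This proves part (ii). ∎

## 6. Why overflow needs its own symbol

This section is not used in the proof. It explains why (1) differs from the formula printed in [1], which sends $|x|>M$ to $M\operatorname{sign}(x)$.

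**Proposition.** *Consider the clipping quantizer, that is, (1) with $K=M$, where $\Delta>0$ is arbitrary and $M$ is a positive multiple of $\Delta$. If $\Delta\le1$, then $C(W,Q)=0$ for every $W$. If $W$ is the binary symmetric channel with crossover probability $0.45$, then $C(W,Q)=0$ for all $M$ and $\Delta$.*

*Proof.* Let $\Delta\le1$. The function $t-\ln\cosh t$ is increasing, so for $t\ge\Delta$,
$$t-\ln\cosh t\ge\Delta-\ln\cosh\Delta>\Delta-\Delta^2/2\ge\Delta/2.$$
Suppose the inputs of a check node have magnitude at most $t$, where $t$ is a positive multiple of $\Delta$. The unquantized output then has magnitude at most $\ln\cosh t<t-\Delta/2$, so the quantized output has magnitude at most $t-\Delta$.

Thus $M/\Delta$ consecutive minus levels make every message zero, and the messages remain zero at all later levels. The fraction of words of length $n$ with no such run tends to $0$. Hence $C(W,Q)=0$.

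If $\Delta>1$, the LLRs $\pm\ln(11/9)$ of the stated channel are rounded to $0$ at the leaves. ∎

That channel has positive capacity, so part (ii) cannot hold with plain clipping. The statement in [1] has to be read with an overflow symbol that survives a check node, as $\pm\infty$ does in its three-level decoder. By the Theorem, replacing $M\operatorname{sign}(x)$ with $(M+1)\operatorname{sign}(x)$ is already enough.
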